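\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\bu}{\bullet}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\Furedi}{F\"{u}redi}

\title{Acyclic Forbidden 0--1 Matrices via Erased Codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The extremal function $\Ex(P,n)$ is the largest number of 1s in an
$n\times n$ 0--1 matrix that avoids the pattern $P$.
Pettie and Tardos~\cite{PettieT24} found acyclic patterns $X_t$, $t\ge2$,
whose extremal functions are $\Omega(n(\log n/\log\log n)^t)$ and
$O(n\log^{4t-3}n)$.

We give a short, self-contained proof of this theorem.
The rows of our matrix are words at pairwise Hamming distance at least $t$,
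chosen greedily. The columns are words with $t$ letters erased, and a 1
marks a match. All rows have the same weight, and one application of the
pigeonhole principle shows that $X_t$ does not occur.
Another choice of rows recovers the later, sharp lower bound of
Pettie and Tardos~\cite{PettieT25} for alternating patterns.
\end{abstract}

\section{Introduction}

Many extremal problems on ordered objects reduce to counting the 1s in a
matrix that avoids a fixed pattern. Examples include unit distances in
convex polygons~\cite{Furedi90}, the enumeration of pattern-avoiding
permutations~\cite{MarcusT04}, and the analysis of search trees and path
compression~\cite{Pettie10}.

A 0--1 matrix $A$ \emph{contains} a pattern $P$ if some submatrix of $A$,
with its rows and columns in their original order, has the dimensions of
$P$ and has a 1 wherever $P$ does. Otherwise $A$ \emph{avoids} $P$.
The \emph{weight} of a matrix is its number of 1s, and $\Ex(P,n)$ is the
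largest weight of an $n\times n$ matrix avoiding $P$. This function is
unchanged when $P$ is rotated or reflected. We call $P$ \emph{acyclic}, or
\emph{connected}, if that is true of the bipartite graph whose vertices are
the rows and columns of $P$ and whose edges are its 1s.
Logarithms are binary, and $[m]=\{1,\ldots,m\}$.

\Furedi{} and Hajnal~\cite{FurediH92} asked whether $\Ex(P,n)=O(n\log n)$
for all acyclic $P$. The counterexamples of Pettie~\cite{Pettie11} and of
Park and Shi~\cite{ParkS13} exceeded this bound by iterated logarithmic
factors. Pettie and Tardos~\cite{PettieT24} then showed that no fixed power
of $\log n$ suffices, and later~\cite{PettieT25} that some acyclic patterns
reach $n2^{\Omega(\sqrt{\log n})}$. In the other direction, Gishboliner and
Li~\cite{GishbolinerL26} recently proved
$\Ex(P,n)\le n^{1+O(1/\log\log n)}$ for every acyclic $P$.

\subsection{New Proof}

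For $s\ge1$, let $Y_s$ be the following $2\times(s+1)$ \emph{alternating}
pattern. Its last column has two 1s. Each column $i\le s$ has a single 1,
in the bottom row if $i$ is odd and in the top row if $i$ is even.
The pattern $X_t$ of~\cite{PettieT24} has $2t$ rows and $2t+1$ columns.
Its first and last rows form $Y_{2t}$. Every other row $i$ has a single 1,
in the last column if $i$ is even and in the second column if $i$ is odd.
For example,
\[
Y_6=\begin{pmatrix}
   &\bu&   &\bu&   &\bu&\bu\\
\bu&   &\bu&   &\bu&   &\bu
\end{pmatrix},
\qquad
X_3=\begin{pmatrix}
   &\bu&   &\bu&   &\bu&\bu\\
   &   &   &   &   &   &\bu\\
   &\bu&   &   &   &   &   \\
   &   &   &   &   &   &\bu\\
   &\bu&   &   &   &   &   \\
\bu&   &\bu&   &\bu&   &\bu
\end{pmatrix}.
\]
The graphs of $Y_s$ and $X_t$ are grown from a two-edge path by adding
leaves, so these patterns are connected and acyclic.
We reprove the following theorem from first principles.

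\begin{theorem}[Pettie and Tardos~\cite{PettieT24}]\label{thm:main}
For each fixed $t\ge2$, the $2t\times(2t+1)$ acyclic pattern $X_t$ satisfies
\[
\Ex(X_t,n)=\Omega\bigl(n(\log n/\log\log n)^t\bigr)
\qquad\text{and}\qquad
\Ex(X_t,n)=O(n\log^{4t-3}n).
\]
\end{theorem}

The original proof places a 1 wherever the difference of the column and row
indices lies in a special set of $t$-block vectors, in which each block
encodes the supports of the earlier blocks. Its analysis uses a five-part
structural lemma and treats the horizontal and vertical alternations of
$X_t$ as two cases. The simplest earlier route to the lower bound that we
know of is the following stronger theorem. In~\cite{PettieT25} the pattern
$Y_{r+1}$ is, up to symmetry, called $P_r$, and the bound is shown to be
tight.

\begin{theorem}[Pettie and Tardos~\cite{PettieT25}]\label{thm:sharp}
For each fixed $r\ge2$, $\Ex(Y_{r+1},n)=\Omega(n(\log n/\log\log n)^r)$.
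In particular, $\Ex(X_t,n)=\Omega(n(\log n/\log\log n)^{2t-1})$.
\end{theorem}

That construction is also arithmetic. A row is a vector together with a step
size, and a column is a vector together with a set of $r$ coordinates. There
is a 1 when the two vectors differ in just those coordinates, by offsets that
the step size determines. Both earlier proofs have to estimate how often an
addition leaves the index range.

Our proof of Theorem~\ref{thm:main} does no arithmetic on the indices, so it
has no blocks, step sizes, offsets, or overflow estimates. It rests on the
observation that \emph{any} set of words at pairwise Hamming distance at
least $t$ yields a matrix avoiding $Y_{2t}$, if one erases $t$ letters in all
possible ways. Theorem~\ref{thm:sharp} is not used, and we show that it too
follows from this construction with a different set of words.

Several ingredients come from earlier work. With one erased letter, our
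matrix is, up to symmetry, a construction of Tardos~\cite{Tardos05}; see also
Geneson and Pettie~\cite[Section~4.1.1]{GenesonP26}. Comparing
lexicographically ordered indices at their first difference is standard in
this area and is central to~\cite{PettieT24}. From~\cite{PettieT25} we take
the ideas of excluding only the two-row pattern, of associating a column with
a fixed number of coordinates, and, for Theorem~\ref{thm:sharp}, of gaining a
factor of two in the exponent through alternating signs. That paper also
remarks that its construction avoids $P_{2r}$ if the signs do not alternate,
which is the closest precursor of our Lemma~\ref{lem:avoid}.
The greedy code is Gilbert's~\cite{Gilbert52}. The upper bound is obtained as
in~\cite{PettieT24}, from a reduction of Pach and Tardos~\cite{PachT06} whose
short proof we include.

\subsection{Organization}

The matrix is defined in Section~\ref{sect:construction}.
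In Section~\ref{sect:forbidden} we show that it avoids $X_t$ and prove
Theorem~\ref{thm:main}, then adapt the argument to Theorem~\ref{thm:sharp}.
Section~\ref{sect:conclusion} lists some remaining questions.

\section{A Construction from Erased Codewords}\label{sect:construction}

Fix $t\ge2$, let $k\ge t$, and put $m=k^{2t}$. All words have length $k$, and
$w(p)$ is the symbol of $w$ in position $p$. Words are ordered
lexicographically, using the alphabet
\[
1<2<\cdots<m<{*}.
\]
The star stands for an erased letter. A word $c$ \emph{matches} a word
$a\in[m]^k$ if $c(p)\in\{a(p),*\}$ for every $p$. The number of words with
exactly $t$ stars is
\[
N=\binom{k}{t}m^{k-t}.
\]

\begin{lemma}\label{lem:code}
There is a set $\Code\subseteq[m]^k$ of $N$ words, any two of which differ in
at least $t$ positions.
\end{lemma}

\begin{proof}
Choose the words one at a time. A chosen word rules out the words reachable
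from it by overwriting a letter $t-1$ times, possibly with the same letter.
There are at most $(km)^{t-1}$ of these. Since
$N(km)^{t-1}\le k^{2t-1}m^{k-1}<m^k$, we can make $N$ choices.
\end{proof}

Let $A$ be the $N\times N$ matrix whose rows are the words of $\Code$ and
whose columns are the words with exactly $t$ stars, both in increasing order,
with
\[
A(a,c)=1\quad\Longleftrightarrow\quad c\text{ matches }a.
\]
Every row has exactly $\binom{k}{t}$ 1s, one for each choice of positions to
erase.

\section{Forbidden Substructures}\label{sect:forbidden}

Fix a column $d$. For a column $c<d$, define
\[
\key(c)=(p,c(p)),\qquad
\text{where $p$ is the first position with $c(p)\ne d(p)$.}
\]
Keys are also compared lexicographically.

\begin{lemma}\label{lem:key}
Let $c<d$, and let $p$ be the first position where they differ.
\begin{enumerate}
\item If $c<c'<d$, then $\key(c)\le\key(c')$.
\item If $c$ and $d$ both match $a$, then $d(p)={*}$ and $\key(c)=(p,a(p))$.
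\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Part 1.} Since $c'$ lies between $c$ and $d$, it shares their first
$p-1$ symbols and has $c'(p)\ge c(p)$.

\underline{Part 2.} We have $c(p)<d(p)$, and both symbols belong to
$\{a(p),*\}$.
\end{proof}

\begin{lemma}\label{lem:avoid}
$A$ avoids $Y_{2t}$, and hence $X_t$.
\end{lemma}

\begin{proof}
Suppose $Y_{2t}$ occurs in rows $a<b$ and columns $c_1<\cdots<c_{2t}<d$.
Let $S$ be the set of the $t$ starred positions of $d$. As $d$ matches both
$a$ and $b$, these words agree outside $S$. They differ in at least $t$
positions, so they differ at \emph{every} position of $S$. Thus the
$t$-element sets
\[
K_a=\{(p,a(p))\mid p\in S\}
\qquad\text{and}\qquad
K_b=\{(p,b(p))\mid p\in S\}
\]
are disjoint, and since $a<b$, the least element of $K_a\cup K_b$ is in $K_a$.

By Lemma~\ref{lem:key}, the sequence $\key(c_1),\ldots,\key(c_{2t})$ is
nondecreasing and alternates between $K_b$ and $K_a$, starting in $K_b$.
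It is therefore strictly increasing, and so lists all $2t$ elements of
$K_a\cup K_b$. But then the least element is $\key(c_1)\in K_b$,
a contradiction.
\end{proof}

For the upper bound we remove the 1s of $X_t$ one at a time.

\begin{lemma}[Pach and Tardos~\cite{PachT06}]\label{lem:reduce}
Suppose column $j$ of a pattern $P$ has a single 1, in row $u$. Suppose also
that $P(u,j+1)=1$ and that some row $v$ has $P(v,j-1)=P(v,j+1)=1$.
If deleting column $j$ from $P$ leaves $P'$, then for $n\ge2$,
\[
\Ex(P,n)\le n+2\lceil\log n\rceil\cdot\Ex(P',n).
\]
\end{lemma}

\begin{proof}
Let $M$ be an $n\times n$ matrix avoiding $P$. Set aside the first 1 of each
nonzero row. Give any other 1 \emph{level} $\ell$ if its distance to the
preceding 1 of $M$ in its row lies in $[2^\ell,2^{\ell+1})$. Split each level
into two classes by assigning its 1s alternately along each row. There are at
most $2\lceil\log n\rceil$ classes, and it suffices to show that each avoids
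$P'$.

Suppose a class of level $\ell$ contains $P'$, with columns $x<y$ playing the
roles of columns $j-1$ and $j+1$ of $P$. In the row playing $v$, a third 1 of
level $\ell$ lies between $x$ and $y$, so $y-x\ge2^\ell+2^\ell$. In the row
playing $u$, the 1 in column $y$ is preceded by a 1 of $M$ at distance less
than $2^{\ell+1}$. That 1 lies strictly between $x$ and $y$ and completes an
occurrence of $P$ in $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, take $k=\lfloor\log n/(2t\log\log n)\rfloor$. Then $k\ge t$ and
$N\le m^k=k^{2tk}\le n$. Place $\lfloor n/N\rfloor$ copies of $A$ along the
diagonal of an otherwise zero $n\times n$ matrix. Since $X_t$ is connected,
any occurrence of it would lie within one copy, which Lemma~\ref{lem:avoid}
forbids. The copies cover at least half of the rows, so
\[
\Ex(X_t,n)\ge\frac n2\binom kt=\Omega\bigl(n(\log n/\log\log n)^t\bigr).
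\]

For the upper bound, delete rows $i=2,\ldots,2t-1$ of $X_t$ in turn. When row
$i$ is deleted, its neighbors are rows $1$ and $i+1$. Row $1$ has 1s in both
of the columns $2$ and $2t+1$, row $i$ has its only 1 in one of them, and row
$i+1$ has a 1 in the other. Hence Lemma~\ref{lem:reduce} applies after a
rotation. These $2t-2$ deletions leave $Y_{2t}$. For $s\ge2$ the lemma, with
$j=s$, reduces $Y_s$ to $Y_{s-1}$, so $2t-1$ further deletions leave
$Y_1=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.
In a matrix avoiding $Y_1$, every 1 is first in its row or first in its
column, so $\Ex(Y_1,n)\le2n$. The $4t-3$ applications of the lemma now give
$\Ex(X_t,n)=O(n\log^{4t-3}n)$.
\end{proof}

\subsection{The Sharp Bound for Alternating Patterns}

Lemma~\ref{lem:avoid} used the fact that two rows with a common column differ
at each of its stars. To obtain Theorem~\ref{thm:sharp}, we make these
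differences alternate in sign. For this we use the classical device of
finding many words with equal power sums, as in the Prouhet--Tarry--Escott
problem.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $k\ge r$, $m=k^{r^2}$, and $N=\binom kr m^{k-r}$. For $a\in[m]^k$, each of
the sums $\sum_{p=1}^k p^e a(p)$, $0\le e\le r-2$, lies in $[mk^{r-1}]$.
Since $m^k/(mk^{r-1})^{r-1}=k^{2r-1}m^{k-r}\ge N$, there are $N$ words that
agree on all $r-1$ sums. Define $A$ as before, with these words as rows and
the words with exactly $r$ stars as columns. Lemma~\ref{lem:key} holds
unchanged.

Suppose $Y_{r+1}$ occurs in rows $a<b$ and columns $c_1<\cdots<c_{r+1}<d$.
Let $q_1<\cdots<q_r$ be the starred positions of $d$, and put
$\delta_i=b(q_i)-a(q_i)$. As $a$ and $b$ agree elsewhere,
$\sum_i f(q_i)\delta_i=0$ for every polynomial $f$ of degree at most $r-2$.
For $i<r$, the polynomial $f(x)=\prod_{j\ne i,i+1}(x-q_j)$ has no root in
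$[q_i,q_{i+1}]$, so $\delta_{i+1}$ is a negative multiple of $\delta_i$.
Since $a<b$, it follows that $\delta_i>0$ for odd $i$ and $\delta_i<0$ for
even $i$.

Let $p_i$ be the first position where $c_i$ differs from $d$.
By Lemma~\ref{lem:key}, $p_1\le\cdots\le p_{r+1}$ all lie in
$\{q_1,\ldots,q_r\}$. We cannot have $p_i=p_{i+1}=q_i$, because
$\key(c_i)\le\key(c_{i+1})$ would then give $\delta_i\le0$ for odd $i$ and
$\delta_i\ge0$ for even $i$. Hence $p_i\ge q_i$ implies $p_{i+1}>q_i$.
Starting from $p_1\ge q_1$, induction gives $p_i\ge q_i$ for all $i\le r$,
and then $p_{r+1}>q_r$, which is impossible.

Thus $A$ avoids the connected pattern $Y_{r+1}$ and has $\binom kr$ 1s per
row. For $k=\lfloor\log n/(r^2\log\log n)\rfloor$ we have $N\le m^k\le n$, and
diagonal copies again give $\Ex(Y_{r+1},n)\ge\frac n2\binom kr$.
The statement about $X_t$ follows by taking $r=2t-1$.
\end{proof}

\section{Conclusion and Open Problems}\label{sect:conclusion}

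The construction simplifies the known lower bounds for $X_t$ but does not
improve them. The following gaps remain.

\begin{description}
\item[The Patterns $X_t$.]
Up to powers of $\log\log n$, the ratio $\Ex(X_t,n)/n$ lies between
$\log^{2t-1}n$ and $\log^{4t-3}n$. Because Theorem~\ref{thm:sharp} is tight
for $Y_{2t}$~\cite{PettieT25}, a better lower bound would have to use the
middle rows of $X_t$, which our argument ignores.

\item[Acyclic Patterns.]
The best lower bounds for acyclic patterns have the form
$n2^{\Omega(\sqrt{\log n})}$~\cite{PettieT25}, while the general upper bound
is $n^{1+O(1/\log\log n)}$~\cite{GishbolinerL26}. Pettie and
Tardos~\cite{PettieT25} conjecture that $n2^{O(\sqrt{\log n})}$ always
suffices. It would be interesting to know which fixed acyclic patterns a
suitable code can avoid when the number of erasures grows with $k$.
\end{description}

\end{document}
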